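\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SpT}{\mathrm{Sp}_{T(n)}}
\newcommand{\SpK}{\mathrm{Sp}_{K(n)}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
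\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\PrL}{\mathrm{Pr}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ind}{\mathrm{Ind}}
\DeclareMathOperator*{\colim}{colim}

\title{Non-algebraicity in telescopic homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the symmetric monoidal homotopy category of $T(n)$-local spectra has no algebraic model, at any prime and any height $n\geq 2$. All of its models are $T(n)$-local, and those that respect the triangulation restrict to the standard model of the $K(n)$-local category. At height $2$ and $p\geq 7$ we also prove, without reference to tensor products, that the homotopy $(p+2)$-category is not algebraic.
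\end{abstract}

\tableofcontents

\section{Introduction}

At a prime $p$ and a height $n$ there are two monochromatic categories of spectra. The category $\SpK$ of $K(n)$-local spectra is governed by the theory of formal groups. The category $\SpT$, where $T(n)$ is the telescope of a $v_n$-self map, records the $v_n$-periodic homotopy of finite complexes. They are the top layers of the $E_n$-local category $L_n\Sp$ and of its finite analogue $L_n^f\Sp$.

The first of these theories becomes algebraic when $p$ is large. Bousfield \cite{Bou} discovered this at height one, and Franke \cite{Fra} proposed a version for all heights. Following work of Pstr\k{a}gowski \cite{Pst}, Patchkoria and Pstr\k{a}gowski \cite{PP} proved that the homotopy $k$-category $h_kL_n\Sp$ agrees with that of a derived category of periodic comodules when
\[ k=2p-2-n^2-n>0. \]
Aamb{\o} \cite{Aam} proved the corresponding theorem for $\SpK$, in the same range. The tensor product is algebraic as well. Barthel, Schlank and Stapleton \cite{BSS1,BSS2} showed this in the limit $p\to\infty$, and Barkan \cite{Bar} showed it for all sufficiently large $p$.

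At height one the two monochromatic categories coincide. Burklund, Hahn, Levy and Schlank \cite{BHLS} proved that they differ for all $n\geq 2$, so the algebraic models above do not describe $\SpT$. This leaves open whether some larger algebraic model does, since derived categories of ordinary rings can also violate the telescope conjecture \cite{Kel}. The usual way to exclude exotic models, due to Schwede \cite{Sch} and used at height one by Roitzheim \cite{Roi} and Ishak \cite{Ish}, starts from detailed information about the homotopy groups of the unit. Such information is not available for the $T(n)$-local sphere when $n\geq 2$.

\subsection*{Statement of results}

We show that both kinds of algebraicity theorem fail for telescopic localizations. At large primes the resulting picture is as follows.
\begin{center}
\begin{tabular}{c|cc}
 & symmetric monoidal $h_1$ & $h_k$ for $k=2p-2-n^2-n$\\
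\hline
$L_n\Sp$ & algebraic \cite{Bar} & algebraic \cite{PP}\\
$\SpK$ & algebraic (Remark \ref{rm:restrict}) & algebraic \cite{Aam}\\
$L_n^f\Sp$, $n\geq2$ & not algebraic & not algebraic\\
$\SpT$, $n\geq 2$ & not algebraic & not algebraic for $n=2$
\end{tabular}
\end{center}

A \emph{tensor model} of $\cC$ is a presentably symmetric monoidal stable $\infty$-category $\cD$ with a symmetric monoidal equivalence $h\cC\simeq h\cD$. We call it \emph{exact} if this equivalence is also triangulated. We call $\cD$ \emph{$T(n)$-local} if all its mapping spectra are.

\begin{introthm}[Theorem \ref{thm:tensor}]\label{thm:A}
Let $p$ be any prime and $n\geq 2$. Every tensor model of $\SpT$ is $T(n)$-local. In particular, neither $\SpT$ nor $L_n^f\Sp$ has an algebraic tensor model.
\end{introthm}

The tensor triangulated category $h\SpT$ even determines the $\infty$-category of $K(n)$-local spectra.

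\begin{introthm}[Theorem \ref{thm:rigid}]\label{thm:B}
Let $p$ be any prime, $n\geq 2$, and $\cD$ an exact tensor model of $\SpT$. The full subcategory of $\cD$ corresponding to the $K(n)$-local spectra is equivalent to $\SpK$ as a symmetric monoidal $\infty$-category.
\end{introthm}

The next result makes no assumption about tensor products.

\begin{introthm}[Theorem \ref{thm:higher}]\label{thm:C}
Let $p\geq 7$, and let $\cC$ be $\Sp_{T(2)}$ or $L_n^f\Sp$ with $n\geq2$. There is no algebraic stable $\infty$-category $\cD$ with $h_{p+2}\cC\simeq h_{p+2}\cD$.
\end{introthm}

The evident obstruction $\alpha_1\in\pi_{2p-3}\Sph$ only becomes visible in $h_{2p-2}$. The index $p+2$ lies in the range of \cite{PP} and \cite{Aam} as soon as $p\geq n^2+n+4$.

We deduce Theorem \ref{thm:A} from a quantitative form of the failure of the telescope conjecture. Let $R_k$ be the cyclotomic $\Z/p^k$-Galois extension of the $T(n)$-local sphere \cite{CSY}. For an object $X$, let $e_k(X)$ be the least $m$ such that every composite of $m$ maps ending in $X$, each of which is killed by $R_k\otimes-$, is null.

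\begin{introthm}[Theorem \ref{thm:growth}]\label{thm:D}
Let $p$ be any prime and $n\geq2$. Every non-zero compact object $X$ of $\SpT$ satisfies
\[ \lim_{k\to\infty} e_k(X)^{1/k}=p^n. \]
\end{introthm}

The number $e_k(X)$ is comparable to the order of nilpotence of an Euler class, and consecutive Euler classes are related by the $p$-series of the formal group law. Hence the growth rate measures the height of any model in which it is computed. For Theorem \ref{thm:C} we show that an algebraic $h_{p+2}$ would produce Thom classes for the associated representation spheres over a lens space of dimension $2p+1$. A computation from \cite{BHLS} rules these out.

Several ingredients come from elsewhere. Exponents of nilpotence are developed in \cite{MNN,MatEx}, and their relation to hyperdescent is due to Clausen and Mathew \cite{CM}; see \cite{BMCSY} for the cyclotomic case. The unboundedness of $e_k(X)$ is a reformulation of the main theorem of \cite{BHLS}, so the content of Theorem \ref{thm:D} is the rate. We move Galois extensions between models by a theorem of Ramzi \cite{Ram}. Uniqueness of tensor models in chromatic homotopy theory was studied by Balchin, Roitzheim and Williamson \cite{BRW}. Other consequences of the failure of the telescope conjecture, for Picard groups and homotopy groups, are announced in \cite{BHLS} as joint work with Carmeli and Yanovski. We do not use them.

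\subsection*{Overview of the paper}

Section \ref{sec:tower} sets up Galois towers and their Euler classes. Section \ref{sec:invariants} develops two invariants of a general Galois tower, its growth rate and its Thom classes. Section \ref{sec:main} applies them to prove the four theorems. Appendix \ref{app} contains a consequence of the nilpotence theorem that is used for the growth rate.

\section{The cyclotomic tower}\label{sec:tower}

This section collects the facts about telescopic categories and Galois extensions that we need.

\subsection*{Some conventions}

We fix a prime $p$. We write $\CAlg(\PrL)$ for the presentably symmetric monoidal stable $\infty$-categories, $\one$ for the unit, and $\map$ for mapping spectra. The homotopy $k$-category $h_k\cC$ has the $(k-1)$-truncated mapping spaces of $\cC$, and $h=h_1$.

A stable $\infty$-category is \emph{algebraic} if it is equivalent to a full stable subcategory of a presentable $D(\Z)$-linear one. Its mapping spectra are then $\Z$-modules and composition is $\Z$-linear. This condition concerns only the underlying stable $\infty$-category.

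A $v_h$-self map of a finite spectrum $W$ is always chosen so that it acts on $BP\otimes W$ as a power of $v_h$, as in \cite[\S4]{HoSt}.

\subsection{Telescopic local duality}

Let $\cM_n^f\subseteq L_n^f\Sp$ be the kernel of $L_{n-1}^f$. Local duality \cite{BHV} gives a symmetric monoidal equivalence $\cM_n^f\simeq\SpT$. The same holds for $\SpK$ and the kernel of $L_{n-1}$ on $L_n\Sp$.

\begin{lemma}\label{lm:compact}
Let $n\geq1$. The category $\SpT$ is compactly generated, and each non-zero compact object $X$ generates all compact objects as a thick subcategory. Moreover, a power of $p$ kills $X$, and $X\otimes Y\simeq0$ implies $Y\simeq 0$. The same statements hold in $\SpK$.
\end{lemma}
\begin{proof}
The category $\cM_n^f$ is compactly generated. Its compact objects form the idempotent completion of the Verdier quotient of the finite spectra of type $\geq n$ by those of type $\geq n+1$. The thick subcategory theorem \cite{HS} gives the first claim, and reduces the other two to the clear case $X=T(n)$. For $\SpK$ see \cite{HoSt}.
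\end{proof}

\begin{remark}\label{rm:restrict}
Let $\Phi\colon h\cC\to h\cD$ be a tensor model. Being an idempotent algebra or an idempotent coalgebra is a condition in the homotopy category. So if $c$ is such an object, then so is $\Phi(c)$, and $\Phi(c)\otimes\cD$ is a tensor model of $c\otimes\cC$. It is algebraic if $\cD$ is, and exact if $\Phi$ is.

In particular, an algebraic tensor model of $L_n^f\Sp$ would give one of $\SpT$. In the same way, Barkan's theorem gives an algebraic tensor model of $\SpK$ at all large primes.
\end{remark}

\subsection{Galois towers}

\begin{definition}
Let $\cC\in\CAlg(\PrL)$ and let $G$ be a finite group. A \emph{$G$-Galois extension} is a commutative algebra $R$ with a $G$-action such that $R$ is dualizable, $R\otimes-$ is conservative, and the map $R\otimes R\to\prod_GR$ is an equivalence. A \emph{Galois tower} is a sequence of $\Z/p^k$-Galois extensions $R_k$, for $k\geq 1$, together with $\Z/p^{k+1}$-equivariant algebra maps $R_k\to R_{k+1}$. We put $R_\infty=\colim R_k$.
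\end{definition}

\begin{construction}\label{con:rho}
For a $G$-Galois extension, $R\otimes-$ is conservative and preserves limits. Descent therefore gives $\cC\simeq\Mod_R(\cC)^{hG}$; see \cite{MatGal}. Taking fixed points of the unit functor $\Sp\to\Mod_R(\cC)$, we obtain a symmetric monoidal colimit preserving functor
\[ \rho\colon\Sp^{BG}\longrightarrow\cC,\qquad \rho(M)=(R\otimes M)^{hG}. \]
There is a natural equivalence $R\otimes\rho(M)\simeq R\otimes M$. Moreover $\rho(\Sph[G])\simeq R$, and $\rho(W)\simeq W\otimes\one$ if $W$ has the trivial action.

In a Galois tower, the functor for $R_k$ is the functor for $R_{k+1}$ precomposed with inflation. Indeed, the natural comparison map becomes an equivalence after tensoring with $R_{k+1}$.
\end{construction}

\begin{example}
Carmeli, Schlank and Yanovski \cite{CSY} construct faithful $(\Z/p^j)^\times$-Galois extensions $\Sph_{T(n)}[\omega_{p^j}]$ of the $T(n)$-local sphere. Taking fixed points for the torsion subgroup of $\Z_p^\times$ gives a Galois tower in $\SpT$, the \emph{cyclotomic tower}. The full cyclotomic extension is the tensor product of $R_\infty$ with a finite Galois extension, so the two have the same acyclic objects. The $R_\infty$-local objects are called \emph{cyclotomically complete}.
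\end{example}

\begin{theorem}[{\cite[\S1.1 and \S1.4]{BHLS}}]\label{thm:BHLS}
\leavevmode
\begin{enumerate}
\item For every prime and every $n\geq2$, some $T(n)$-local spectrum is not cyclotomically complete.
\item Let $p\geq7$ and $V(1)=\Sph/(p,v_1)$. Let $\Z$ act on the $p$-complete periodic Adams summand $L$ by $\psi^{1+p}$. For $j\gg0$, the commutative ring $\mathcal K=L_{T(2)}K(L^{hp^j\Z})$ is not cyclotomically complete. The $\F_p[v_2^{\pm1}]$-module $\pi_*(\mathcal K\otimes V(1))$ is generated by classes in the degrees
\begin{gather*}
\{0,-1,-2\}+\{0,\ 2p-1,\ 2p^2-1,\ 2p^2+2p-2\},\\
\{0,-1\}+\{2p-1-2d,\ \ 2p^2-1-2pd,\ \ 2p^2+2p-2-2d,\ \ 2p^2+2p-2-2pd\},
\end{gather*}
where $0<d<p$.
\end{enumerate}
\end{theorem}

In (2), the ring $\mathcal K$ is $R_j\otimes L_{T(2)}K(L_{K(1)}\Sph)$ by cyclotomic redshift \cite{BMCSY}. So its incompleteness is equivalent to that of $L_{T(2)}K(L_{K(1)}\Sph)$, which is the form stated in \cite[\S1.4]{BHLS}.

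\begin{theorem}[{\cite{Ram}}]\label{thm:ramzi}
Let $\cD\in\CAlg(\PrL)$. Every separable commutative algebra in $h\cD$ lifts to a commutative algebra $R$ in $\cD$. For every commutative algebra $S$, the space $\Map_{\CAlg(\cD)}(R,S)$ is equivalent to the set of algebra maps $R\to S$ in $h\cD$.
\end{theorem}

\begin{lemma}\label{lm:transport}
Let $\Phi\colon h\cC\to h\cD$ be a tensor model and $(R_k)$ a Galois tower in $\cC$. Then the algebras $\Phi(R_k)$ lift to a Galois tower in $\cD$.
\end{lemma}
\begin{proof}
The multiplication of a Galois extension is a projection $\prod_GR\to R$, so $\Phi(R_k)$ is separable. By Theorem \ref{thm:ramzi} the algebras lift, and so do the group actions and the equivariant maps between them. The three conditions defining a Galois extension can be checked in $h\cD$.
\end{proof}

\subsection{Exponents and Euler classes}

Let $R$ be a Galois extension for a finite cyclic subgroup $G\neq1$ of the circle $\TT$, and let $\chi$ be the standard character of $\TT$. We write $a\colon S^{-\chi}\to\Sph$ for the Euler class, and use the same notation for its image under $\rho$. The cofiber of $a^m$ is the commutative algebra
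\[ \one/a^m=\rho\big(D\,S(m\chi)_+\big), \]
where $S(m\chi)$ is the unit sphere and $D$ is Spanier--Whitehead duality.

\begin{definition}
A map $f$ is \emph{$R$-null} if $R\otimes f$ is null. Let $e(X)$ be the least $m$ such that every composite of $m$ $R$-null maps ending in $X$ is null. Let $\nu(X)$ be the least $m$ such that $a^m\otimes X$ is null.

For a Galois tower we embed $\Z/p^k$ in $\TT$ by $1\mapsto \exp(2\pi i/p^k)$, and write $a_k$, $e_k$ and $\nu_k$.
\end{definition}

Note that $e(X)$ depends only on the monoidal category $h\cC$, and that $e_k(X)\leq e_{k+1}(X)$.

\begin{lemma}\label{lm:exponents}
\leavevmode
\begin{enumerate}
\item We have $\nu(X)\leq e(X)\leq2\nu(X)$. These numbers are finite if $X$ is compact.
\item If $Y$ lies in the thick subcategory generated by $X$, then $\nu_k(Y)\leq C\nu_k(X)$ for a constant $C$ independent of $k$.
\item Suppose that $\cC$ is compactly generated and that $\nu_k(X)$ is bounded. If $R_\infty\otimes Y\simeq0$, then $X\otimes Y\simeq0$.
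\end{enumerate}
\end{lemma}
\begin{proof}
(1) The Euler class is null non-equivariantly, so it is $R$-null. This gives $\nu(X)\leq e(X)$. If $a^m\otimes X$ is null, then $X$ is a retract of $X\otimes\one/a^m$. The sphere $S(m\chi)$ has $2m$ free $G$-cells, so this object has a filtration with $2m$ layers that are $R$-modules. An $R$-null map followed by any map to an $R$-module is null. Induction on the layers gives $e(X)\leq 2m$.

The colimit of $X\to S^\chi\otimes X\to S^{2\chi}\otimes X\to\cdots$ is $R$-acyclic, hence zero. If $X$ is compact, some finite composite is therefore null.

(2) The function $\nu_k$ is subadditive in cofiber sequences and does not increase on passing to retracts or shifts.

(3) Let $F_k$ be the fiber of $\one\to R_k$, so that $F_k\to\one$ is $R_k$-null. By (1) there is an $m$ such that $F_k^{\otimes m}\otimes X\otimes Y\to X\otimes Y$ is null for all $k$. The colimit of these maps is an equivalence, because $R_\infty\otimes Y\simeq0$. Hence every map from a compact object to $X\otimes Y$ is null.
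\end{proof}

\section{Invariants of Galois extensions}\label{sec:invariants}

We now relate Galois extensions to two properties of the ambient stable $\infty$-category, its height and its algebraicity.

\subsection{Growth rates}

In $\Sp^{B\TT}$, let $a$ and $b$ be the Euler classes of $\chi$ and of $\chi^p$. For a Galois tower in $\cC$, let $\rho_k\colon\Sp^{B\TT}\to\cC$ be restriction to $\Z/p^k$ followed by $\rho$. By Construction \ref{con:rho},
\[ \rho_{k+1}(a)=a_{k+1}\qquad\text{and}\qquad\rho_{k+1}(b)=a_k. \]
Under the Thom isomorphisms in $BP$-cohomology, $a$ corresponds to the orientation $x$, and $b$ corresponds to the $p$-series $[p](x)$.

\begin{proposition}\label{prop:growth}
Let $\cC\in\CAlg(\PrL)$ have a Galois tower, and let $X\in\cC$ be compact. Let $W$ be a finite $p$-local spectrum of type $h\geq1$ with a $v_h$-self map $v$, and put $\nu_k=\nu_k(X\otimes W)$.
\begin{enumerate}
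\item If $\nu_k$ is unbounded, then $\liminf\nu_k^{1/k}\geq p^h$.
\item If $X\otimes v$ is an equivalence, then $\limsup\nu_k^{1/k}\leq p^h$.
\end{enumerate}
\end{proposition}

The proof lifts divisibility relations between $x$ and $[p](x)$ from $BP$ to the sphere, at a small loss. The lifting step is Lemma \ref{lm:lift} in the appendix.

\begin{proof}
Let $I_h=(p,v_1,\dots,v_{h-1})$. Since $W$ has type $h$, some power $I_h^{c_0}$ maps to zero in $\pi_*(BP\otimes\End(W))$. Write
\[ [p](x)=x^{p^h}w+\iota,\qquad w\equiv v_h \bmod x,\qquad \iota\in I_h\cdot BP^*[[x]]. \]

(1) Take $c>c_0$ and put $d=p^h(c-c_0)$. Then $[p](x)^c\in I_h^{c_0}+(x^d)$. Hence the map $b^c\otimes W$ becomes null in $W\otimes BP\otimes\Sph/a^d$. By Lemma \ref{lm:lift}, for every $\epsilon>0$ and all large $r$, the map $b^{cr}\otimes W$ factors through $a^{d\lfloor(1-\epsilon)r\rfloor}\otimes W$.

Let $1<\lambda<p^h$. Taking $c$ large and $\epsilon$ small, we find $m$ and $m'\geq\lambda m$ such that $b^m\otimes W$ factors through $a^{m'}\otimes W$. Then $b^{im}\otimes W$ factors through $a^{im'}\otimes W$ for every $i$. Applying $X\otimes\rho_{k+1}(-)$ gives
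\[ \nu_k\leq m\lceil\nu_{k+1}/m'\rceil\leq\nu_{k+1}/\lambda+m. \]
With $C=\lambda m/(\lambda-1)$, this reads $\nu_{k+1}-C\geq\lambda(\nu_k-C)$. Some $\nu_k$ exceeds $C$, so $\liminf\nu_k^{1/k}\geq\lambda$.

(2) Take $c\geq1$ and $\ell>3$, and put $d=p^h(c+c_0)$. We have
\[ x^dw^{c+c_0}=([p](x)-\iota)^{c+c_0}\in([p](x)^c)+I_h^{c_0}. \]
Modulo $x^{\ell d}$, the element $w$ divides a power of $v_h$. So for $j$ large, the map $a^d\otimes v^j$ becomes null in $W\otimes BP\otimes\Sph/a^{\ell d}\otimes\Sph/b^c$. Apply Lemma \ref{lm:lift} with
\[ \epsilon=1/\ell,\qquad r=\ell i,\qquad r_1=2i,\qquad r_2=(\ell-3)i. \]
It shows that there is an $i_0$ such that, for $i\geq i_0$, the map $a^{d\ell i}\otimes v^{j\ell i}$ becomes null in
\[ W\otimes\Sph/a^{2d\ell i}\otimes\Sph/b^{c(\ell-3)i}. \]

Now apply $X\otimes\rho_{k+1}(-)$, which makes $v$ invertible, and put $Y=X\otimes W$. Suppose that $i\geq i_0$ and $c(\ell-3)i\geq\nu_k$. Then $Y\to Y\otimes\one/a_k^{c(\ell-3)i}$ is split injective. It follows that $\alpha=a_{k+1}^{d\ell i}\otimes Y$ factors through $\alpha^2$, and hence through every power of $\alpha$. Since $Y$ is compact, $\alpha$ is nilpotent, so it is null. Choosing $i$ minimal gives
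\[ \nu_{k+1}\leq\frac{d\ell}{c(\ell-3)}\,\nu_k+d\ell(i_0+1). \]
The coefficient of $\nu_k$ tends to $p^h$ as $c,\ell\to\infty$.
\end{proof}

\subsection{Thom classes}

Let $G\subseteq\TT$ be a non-trivial cyclic $p$-group and $R$ a $G$-Galois extension. The object $\Sigma^2S^{-\chi}\otimes\one/a^m$ consists of the sections of the local system $R\otimes S^{2-\chi}$ over the lens space $S(m\chi)/G$.

\begin{definition}
A \emph{Thom class of order $m$} for $R$ is a map $u\colon\one\to\Sigma^2S^{-\chi}\otimes\one/a^m$ whose restriction to the base point is the unit of $R\simeq R\otimes S^{2-\chi}$.
\end{definition}

We will show that such a class exists when $h_{m+1}\cC$ is algebraic. The point is that the lens space has dimension $2m-1$, about twice the range in which the $G$-action can be transported.

We start with the algebra. Put $\Lambda=\Z[G]$, and let $t\colon\Z\to\Sigma^2\Z$ be the generator of $H^2(G;\Z)$ corresponding to $\chi$. This is Eisenbud's periodicity operator for the hypersurface $\Lambda$ \cite{Eis}. We regard $\Lambda$-bimodules as objects of $D(\Z[G\times G])$, and write $\Delta\subseteq G\times G$ for the diagonal.

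We use the following standard fact. If a module over a connective ring $A$ has homotopy in $m$ consecutive degrees, then its module structure factors uniquely through $\tau_{<m}A$. Moreover, the $\infty$-categories of such modules over $A$ and over $\tau_{<m}A$ agree.

\begin{lemma}\label{lm:periodicity}
Let $m\geq2$. Let $A$ be a connective $\mathbb E_1$-$\Z$-algebra with $\tau_{<m}A=\Lambda$, and let $Z$ be a connective $A$-module with $\tau_{<m}Z=\Z$, the trivial module. Suppose that the $\Lambda$-bimodule $J=\tau_{[m,2m)}A$ is induced from $\Delta$. Then the composite $Z\xrightarrow{q}\Z\xrightarrow{t}\Sigma^2\Z$ lifts to an $A$-linear map $Z\to\Sigma^2\tau_{<2m}Z$.
\end{lemma}
\begin{proof}
Consider the $\Lambda$-bimodule $H=\Lambda\otimes_A\Lambda$ and its truncation $H'=\tau_{\leq2m}H$. Put $\widetilde J=\tau_{\geq m}A$. As an $A$-bimodule, the fiber of the multiplication $H\to\Lambda$ is $\Sigma\Lambda\otimes_A\widetilde J$. The map $\widetilde J\to\Lambda\otimes_A\widetilde J$ has the $2m$-connective fiber $\widetilde J\otimes_A\widetilde J$. So there is a cofiber sequence of $\Lambda$-bimodules
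\[ \Sigma J\longrightarrow H'\longrightarrow\Lambda, \]
and both outer terms are induced from $\Delta$.

Let $t_1,t_2\in H^2(G\times G;\Z)$ be the pullbacks of $t$ along the two projections. We claim that $t_1-t_2$ acts as zero on $H'$. Since $H^2(-;\Z)$ is the character group, $t_1-t_2$ is inflated from the periodicity class of the cyclic group $(G\times G)/\Delta$. It is therefore a composite
\[ \Z\xrightarrow{\ \xi_1\ }\Sigma M\xrightarrow{\ \xi_2\ }\Sigma^2\Z, \]
where $M$ is the augmentation ideal of that group. Both $\xi_1$ and $\xi_2$ are null on restriction to $\Delta$. So each $\xi_i\otimes H'$ becomes null when precomposed with a map out of an induced object. Thus $\xi_1\otimes H'$ factors through $\Lambda$, and its composite with $\xi_2\otimes H'$ is null. This proves the claim.

Taking homotopy orbits for the second copy of $G$, we conclude that
\begin{equation}\label{eq:central}
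H'\otimes_\Lambda t=t\otimes_\Z(H'\otimes_\Lambda\Z)
\end{equation}
as maps $H'\otimes_\Lambda\Z\to\Sigma^2H'\otimes_\Lambda\Z$.

Let $J_0=\tau_{[m,2m)}Z$, which is a $\Lambda$-module. Let $\partial\colon\Z\to\Sigma J_0$ be the $A$-linear map with fiber $\tau_{<2m}Z$. We know that $\partial q=0$, and must show that $\Sigma^2\partial\circ t\circ q=0$. The latter map is adjoint to the $\Lambda$-linear composite
\[ \Lambda\otimes_AZ\xrightarrow{\ s\ }H\otimes_\Lambda\Z\xrightarrow{H\otimes_\Lambda t}\Sigma^2H\otimes_\Lambda\Z\xrightarrow{\Sigma^2\partial'}\Sigma^3J_0. \]
Here $s=\Lambda\otimes_Aq$, the map $\partial'$ is adjoint to $\partial$, and $\partial's=0$. Since $\Sigma J_0$ is $2m$-truncated, $\partial'$ factors through $H'\otimes_\Lambda\Z$, and we may replace $H$ by $H'$. By \eqref{eq:central} the middle map is then the natural action of $t$, which commutes with $\partial'$. So the composite is $t\cdot\partial's=0$.
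\end{proof}

\begin{proposition}\label{prop:thom}
Let $\cC\in\CAlg(\PrL)$ be $p$-local and let $2\leq m\leq2p-3$. Suppose that there is an equivalence $\Phi\colon h_{m+1}\cC\to h_{m+1}\cD$ with $\cD$ an algebraic stable $\infty$-category. Then every $G$-Galois extension $R$ in $\cC$ has a Thom class of order $m$.
\end{proposition}
\begin{proof}
\emph{Step 1: a triangulated reformulation.} Put $B=\map(R,R)$ and $N=\map(\one,R)$. The group $G\times G$ acts on $B$. The forgetful map $N\simeq\map_R(R,R)\to B$ is $\Delta$-equivariant, and the equivalence $R\otimes R\simeq\prod_GR$ shows that it induces
\begin{equation}\label{eq:induced}
\Ind_\Delta^{G\times G}N\simeq B.
\end{equation}
In particular $\pi_iB\cong\pi_iN\otimes\Lambda$ as a right $\Lambda$-module. Precomposition with the unit $\one\to R$ therefore gives
\begin{equation}\label{eq:flat}
\pi_iB\otimes_\Lambda^{\mathbb L}\Z\simeq\pi_iN\qquad\text{for all } i.
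\end{equation}

Give $S(\infty\chi)$ its standard $G$-CW structure, with one free cell in each dimension, and let $C_\bullet$ be its cellular chain complex. Let $X_i$ be the fiber of $\one\to\rho(D(\mathrm{sk}_{i-1})_+)$. This gives a tower of $R$-null maps
\[ \cdots\to X_2\to X_1\to X_0=\one,\qquad X_{2i}\simeq S^{-i\chi},\qquad X_i/X_{i+1}\simeq\Sigma^{-i}R. \]
Applying $[\one,-]_*$ yields the homotopy fixed point spectral sequence, with $E_2=H^*(G;\pi_*N)$. The image of $t$ in $E_2^{2,0}$ is represented by the unit of $R\simeq\Sigma^2X_2/X_3$. A Thom class of order $m$ is the same as a lift of this unit to $\Sigma^2X_2/X_{2m+2}$. So it suffices to prove that $d_r(t)=0$ for $r<2m$.

Applying $\pi_*\map(-,R)$ to the tower gives the free resolution $\pi_*B\otimes_\Lambda C_\bullet$ of $\pi_*N$. For $Y$ in the thick subcategory generated by $R$, such as $Y=X_i/X_j$, we have $\map(\one,Y)\simeq\map_B(\map(Y,R),N)$. Hence our spectral sequence is the universal coefficient spectral sequence of the $B$-module $N$, with
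\[ E_2=\Ext_{\pi_*B}(\pi_*N,\pi_*N). \]
From $E_2$ onward it is independent of the chosen realization of the resolution \cite{Chr}.

An equivalence of homotopy $3$-categories induces a triangulated equivalence of homotopy categories \cite[Appendix B]{Pst}. So $\Phi$ carries the tower and its exact couple to $\cD$. We may therefore compute the differentials on $t$ using the $\Z$-algebra $B'=\map(\Phi R,\Phi R)$ and its module $N'=\map(\Phi\one,\Phi R)$. These also satisfy \eqref{eq:flat}.

\emph{Step 2: transporting the action.} The functor $\Phi$ transports the $G$-action on $R$, and the equivariant map $\one\to R$, to $h_m\cD$. By adjunction we get a map of $\Z$-algebras $\Lambda\to\tau_{[0,m)}B'$ and a map of $\Lambda$-modules $\Z\to\tau_{[0,m)}N'$. Define
\[ A=\Lambda\times_{\tau_{[0,m)}B'}\tau_{\geq0}B',\qquad Z=\Z\times_{\tau_{[0,m)}N'}\tau_{\geq0}N'. \]
Then $\tau_{<m}A=\Lambda$ and $\tau_{<m}Z=\Z$. In degrees $\geq m$ the homotopy groups of $A$ and $Z$ are those of $B'$ and $N'$.

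We check that $J=\tau_{[m,2m)}B'$ is induced from $\Delta$. There is a natural equivalence
\[ \Map_{h_m\cC}(Y,\Sigma^{-1}Y')\simeq\Omega\Map_{h_{m+1}\cC}(Y,Y'), \]
and similarly for $\cD$. By the Yoneda lemma, $h_m\Phi$ commutes with $\Sigma^{-1}$. As an equivalence of additive $\infty$-categories, it also preserves connective mapping spectra. The connective mapping spectrum from $\Phi R$ to $\Sigma^{-m}\Phi R$ in $h_m\cD$ is $\Sigma^{-m}J$. So \eqref{eq:induced} gives an equivalence of spectra with $G\times G$-action
\[ J\simeq\tau_{[m,2m)}B\simeq\Ind_\Delta^{G\times G}\tau_{[m,2m)}N. \]
Since $m\leq2p-3$, we have $\tau_{<m}\Sph_{(p)}=\Z_{(p)}$. Hence $p$-local spectra with homotopy in $[m,2m)$ are the same as $\Z_{(p)}$-modules with homotopy in that range, and the equivalence is $\Z$-linear.

\emph{Step 3: the differentials vanish.} Lemma \ref{lm:periodicity} now gives a map $\phi\colon Z\to\Sigma^2\tau_{<2m}Z$ lifting $t$. By \eqref{eq:flat}, the complex $\pi_*A\otimes_\Lambda C_\bullet$ is a free resolution of $\pi_*Z$. Realize it by a cell filtration $Z^{(i)}$ of $Z$ with $Z^{(i)}/Z^{(i-1)}\simeq\Sigma^iA$.

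For connectivity reasons, the restriction of $\phi$ to $Z^{(2m+2)}$ lifts to $\Sigma^2Z$, and the lift is null on $Z^{(1)}$. We obtain a map
\[ Z^{(2m+2)}/Z^{(1)}\longrightarrow\Sigma^2Z \]
whose restriction to the bottom cell is a cocycle representing $t$. By \eqref{eq:flat} we have $B'\otimes_AZ\simeq N'$, and the filtration $B'\otimes_AZ^{(i)}$ realizes the resolution $\pi_*B'\otimes_\Lambda C_\bullet$. The base change of the displayed map therefore shows that $d_r(t)=0$ for $r\leq2m$.
\end{proof}

\section{Non-algebraicity for telescopic categories}\label{sec:main}

From now on $(R_k)$ is the cyclotomic tower.

\subsection{Tensor models}

\begin{theorem}[Theorem \ref{thm:D}]\label{thm:growth}
Let $n\geq2$. Every non-zero compact object $X$ of $\SpT$ satisfies $\lim_k e_k(X)^{1/k}=p^n$.
\end{theorem}
\begin{proof}
By Lemmas \ref{lm:compact} and \ref{lm:exponents}, we may replace $e_k(X)$ by $\nu_k(X\otimes W)$, where $W$ is a finite spectrum of type $n$. By Theorem \ref{thm:BHLS}(1) there is a non-zero $Y$ with $R_\infty\otimes Y\simeq0$. Since $X\otimes W\otimes Y\not\simeq0$, Lemma \ref{lm:exponents}(3) shows that $\nu_k(X\otimes W)$ is unbounded. A $v_n$-self map of $W$ is a $T(n)$-local equivalence. So both parts of Proposition \ref{prop:growth} apply, with $h=n$.
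\end{proof}

\begin{theorem}[Theorem \ref{thm:A}]\label{thm:tensor}
Let $n\geq2$. Every tensor model $\cD$ of $\SpT$ is $T(n)$-local. Neither $\SpT$ nor $L_n^f\Sp$ has an algebraic tensor model.
\end{theorem}
\begin{proof}
By Lemma \ref{lm:transport}, the cyclotomic tower gives a Galois tower in $\cD$. An object is compact if and only if maps out of it in the homotopy category commute with sums, so the equivalence preserves compact objects. It also preserves the numbers $e_k$. Hence every non-zero compact object $X$ of $\cD$ has the following properties:
\begin{enumerate}
\item $\lim\nu_k(X)^{1/k}=p^n$;
\item a power of $p$ kills $X$;
\item $X\otimes Y\simeq0$ implies $Y\simeq0$.
\end{enumerate}

Fix such an $X$. Put $W_1=\Sph/p$, and let $W_{h+1}$ be the cofiber of a $v_h$-self map of $W_h$. We form the compact objects $X\otimes W_h$ using the action of spectra on $\cD$. By (2), $X\otimes W_1$ is non-zero.

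If $X\otimes W_{n+1}$ were non-zero, its growth rate would be $p^n$ by (1), and at least $p^{n+1}$ by Proposition \ref{prop:growth}(1). So it is zero. Let $h\leq n$ be maximal with $X\otimes W_h\not\simeq0$. The $v_h$-self map is invertible on this object, so (1) and Proposition \ref{prop:growth}(2) give $p^n\leq p^h$. Thus $h=n$. Taking $T(n)$ to be the telescope of $W_n$, we see that $X\otimes T(n)\simeq X\otimes W_n$ is non-zero and compact.

Let $V$ be a $T(n)$-acyclic spectrum and $Y\in\cD$. Then $(V\otimes Y)\otimes(X\otimes T(n))\simeq0$, and so $V\otimes Y\simeq0$ by (3). By adjunction, every mapping spectrum of $\cD$ is $T(n)$-local.

Since $\Z\otimes T(n)\simeq0$, a $T(n)$-local $\Z$-module is zero. So $\cD$ is not algebraic. The statement for $L_n^f\Sp$ follows from Remark \ref{rm:restrict}.
\end{proof}

\begin{remark}
The hypothesis $n\geq2$ is necessary, because $\Sp_{T(1)}=\Sp_{K(1)}$ has an algebraic tensor model at large primes.
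\end{remark}

\subsection{The $K(n)$-local part of a model}

Let $E$ be Morava $E$-theory of height $n$ with residue field $\overline{\F}_p$. Let $\mathfrak m\subseteq E_0$ be the maximal ideal, and let $\GG$ be the extended Morava stabilizer group. We use the following facts in $\SpK$; see \cite{DH,GH,Rog,MatGal}.
\begin{enumerate}
\item[(a)] The algebra $E$ is the colimit of a sequence of finite Galois extensions $E^{(i)}$, each of which is split by $E$.
\item[(b)] The group of homotopy ring automorphisms of $E$ is $\GG$, and it acts faithfully and continuously on $E_*$. The maps $\mu\circ(1\otimes g_1\otimes\cdots\otimes g_r)$ identify $\pi_*E^{\otimes(r+1)}$ with the continuous functions $C(\GG^r,E_*)$.
\item[(c)] The algebra $E$ is descendable, meaning that the thick tensor ideal it generates contains the unit.
\end{enumerate}
We also use the chromatic Nullstellensatz \cite{BSY}: every non-zero $T(n)$-local $\mathbb E_\infty$-ring maps to the height $n$ Morava $E$-theory of some algebraically closed field.

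\begin{lemma}\label{lm:recognize}
Let $n\geq 1$, and let $Q$ be a $T(n)$-local $\mathbb E_\infty$-ring with $\pi_*Q\cong E_*$ as graded rings. Then $Q\simeq E$ as homotopy ring spectra.
\end{lemma}
\begin{proof}
The ring $Q$ is even periodic. Choose a coordinate on its formal group, and let $w_i\in\pi_0Q$ be the coefficient of $x^{p^i}$ in the $p$-series. Choose a map from $Q$ to a Morava $E$-theory, and let $\mathfrak p\subseteq\pi_0Q$ be the preimage of the maximal ideal.

The elements $w_0,\dots,w_{n-1}$ map to a regular system of parameters. So they are linearly independent in the cotangent space of $(\pi_0Q)_{\mathfrak p}$. Since $\pi_0Q$ is regular local of dimension $n$, it follows that $\mathfrak p$ is maximal and that the $w_i$ generate it. The formal group has height $n$ over the residue field, so by Lubin--Tate theory it is a universal deformation. The claim now follows from Landweber exactness.
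\end{proof}

\begin{theorem}[Theorem \ref{thm:B}]\label{thm:rigid}
Let $n\geq2$, and let $\Phi\colon h\SpT\to h\cD$ be an exact tensor model. The full subcategory $\cE\subseteq\cD$ corresponding to the $K(n)$-local spectra is equivalent to $\SpK$ in $\CAlg(\PrL)$.
\end{theorem}
\begin{proof}
By the smash product theorem, $\SpK$ is the category of modules over the idempotent algebra $\Sph_{K(n)}$ in $\SpT$. By Remark \ref{rm:restrict}, $\cE$ is an exact tensor model of $\SpK$, and by Theorem \ref{thm:tensor} it is $T(n)$-local. So there is a unit functor $F\colon\SpT\to\cE$, with lax symmetric monoidal right adjoint $U=\map(\one,-)$. We first show that $U\one\simeq\Sph_{K(n)}$.

By (a) and Theorem \ref{thm:ramzi}, the sequence $\Phi(E^{(i)})$ lifts to $\CAlg(\cE)$. Let $E'$ be its colimit. Since $\Phi$ is exact and preserves sums, there is an isomorphism $E'\cong\Phi(E)$ under the $\Phi(E^{(i)})$. The groups $E^*(E^{(i)}\otimes E^{(i)})$ are even. By the Milnor sequence, a map $E\otimes E\to E$ is therefore determined by its restrictions to the $E^{(i)}\otimes E^{(i)}$. So our isomorphism respects the multiplications, and $\pi_*UE'\cong E_*$ as graded rings. Using Lemma \ref{lm:recognize}, fix an equivalence $UE'\simeq E$.

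Each $g\in\GG$ gives a homotopy ring automorphism $U\Phi(g)$ of $UE'$, and hence an element $\sigma(g)\in\GG$. Inside $\mathrm{Aut}(E_*)$, the homomorphism $\sigma$ is conjugation by the ring automorphism $E_*\cong\pi_*UE'\cong E_*$. So $\sigma$ is injective and continuous, and it induces the identity on the abelian quotient $\mathrm{Gal}(\overline{\F}_p/\F_p)$. The kernel of this quotient has finite image in $\mathrm{Aut}(E_*/\mathfrak m^j)$ for every $j$. On that image $\sigma$ induces an injection, hence a bijection. By compactness, $\sigma$ is an automorphism of $\GG$.

The lax monoidal structure of $U$ gives a map of cosimplicial commutative algebras
\[ (UE')^{\otimes(\bullet+1)}\longrightarrow U\big(E'^{\otimes(\bullet+1)}\big). \]
By (b), applied on the left directly and on the right through $\Phi$, its effect on homotopy groups is precomposition with $\sigma^r$ on $C(\GG^r,\pi_*UE')$. So it is an equivalence. By (c), both $E$ and $E'$ are descendable. Totalizing gives $\Sph_{K(n)}\simeq U\one$.

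It follows that $F$ factors through a symmetric monoidal functor $\SpK\to\cE$. This functor identifies the thick subcategories generated by the two units. The compact objects of $\cE$ lie in the thick subcategory generated by the unit, because this holds in $\SpK$ and $\Phi$ is exact. So some non-zero compact object of $\cE$ has the form $F(X)$, with $X$ in the thick subcategory generated by $\Sph_{K(n)}$.

Let $W$ be a finite spectrum of type $n$. Then $X\otimes W$ and $F(X\otimes W)$ are both non-zero and compact, so they are generators by Lemma \ref{lm:compact}. The functor $F$ preserves colimits and identifies their endomorphism spectra. Hence it gives an equivalence $\SpK\simeq\cE$.
\end{proof}

\subsection{Higher homotopy categories}

\begin{lemma}\label{lm:nothom}
Let $p\geq7$ and $n=2$. For $k\gg0$, the extension $R_k$ has no Thom class of order $p+1$.
\end{lemma}
\begin{proof}
Put $m=p+1$ and $Q=\mathcal K\otimes V(1)$, with $\mathcal K$ as in Theorem \ref{thm:BHLS}(2). This is a $T(2)$-local homotopy ring spectrum. Modulo $2p^2-2$, each degree listed in that theorem either lies in $[-2,2p]$, or has the form $-2pd+\delta$ with $0<d<p-1$ and $|\delta|\leq1$. Neither $-2p-2$ nor $2p+1\equiv-2p(p-1)+3$ is among these residues. Therefore
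\[ \pi_{2m-1}Q=0\qquad\text{and}\qquad\pi_{-2m}Q=0. \]

Suppose that $R_k$ has a Thom class $u$ of order $m$. The lens space is connected, so $u$ trivializes the invertible $\one/a_k^m$-module $\Sigma^2S^{-\chi}\otimes\one/a_k^m$. Hence we can form $u^{-m}$. Consider its image in $\pi_0$ of the last term of the cofiber sequence
\[ \Sigma^{-2m}Q\longrightarrow\Sigma^{-2m}S^{m\chi}\otimes Q\longrightarrow\Sigma^{-2m}S^{m\chi}\otimes\one/a_k^m\otimes Q. \]
The obstruction to lifting it to the middle term lies in $\pi_{2m-1}Q=0$. Multiplication by a lift is a map
\[ Q\longrightarrow\Sigma^{-2m}S^{m\chi}\otimes Q. \]
After tensoring with $R_k$, this map is multiplication by $1$. So it is an equivalence, and $\pi_0(S^{m\chi}\otimes Q)\cong\pi_{-2m}Q=0$. This group contains the Euler class $a_k^m$. Since $Q$ is a ring, we conclude that $\nu_k(Q)\leq m$.

Suppose that this happens for infinitely many $k$. The sequence $e_k(Q)$ is non-decreasing, so $\nu_k(Q)$ is bounded by Lemma \ref{lm:exponents}(1). Let $Y$ be $R_\infty$-acyclic. By Lemma \ref{lm:exponents}(3) we have $Q\otimes Y\simeq0$, and hence $\mathcal K\otimes Y\simeq0$. As $\mathcal K$ is a ring, it follows that $\map(Y,\mathcal K)\simeq0$. So $\mathcal K$ is cyclotomically complete, contradicting Theorem \ref{thm:BHLS}(2).
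\end{proof}

\begin{theorem}[Theorem \ref{thm:C}]\label{thm:higher}
Let $p\geq7$, and let $\cC$ be $\Sp_{T(2)}$ or $L_n^f\Sp$ with $n\geq2$. There is no algebraic stable $\infty$-category $\cD$ with $h_{p+2}\cC\simeq h_{p+2}\cD$.
\end{theorem}
\begin{proof}
For $\Sp_{T(2)}$, combine Lemma \ref{lm:nothom} with Proposition \ref{prop:thom} for $m=p+1\leq2p-3$.

Now suppose that $h_{p+2}L_n^f\Sp\simeq h_{p+2}\cD$. The induced equivalence of homotopy categories is triangulated. So it takes $\cM_2^f\simeq\Sp_{T(2)}$ to a full stable subcategory $\cD'\subseteq\cD$, and $h_{p+2}\cD'\simeq h_{p+2}\Sp_{T(2)}$. By the first case $\cD'$ is not algebraic, so neither is $\cD$.
\end{proof}

\subsection*{Some remarks on future work}

Theorems \ref{thm:A} and \ref{thm:B} fall short of full rigidity. They determine the height of a model and the part of it that corresponds to $\SpK$, but not the part that corresponds to the $K(n)$-acyclic objects.

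\begin{question}
For $n\geq2$, is every exact tensor model of $\SpT$ equivalent to $\SpT$?
\end{question}

We also have not decided whether $h\SpT$ is algebraic at large primes when it is regarded only as a triangulated category. Proposition \ref{prop:thom} holds at every height. So Theorem \ref{thm:C} would extend to $\SpT$ for $n>2$ given the analogue of Lemma \ref{lm:nothom}.

\begin{question}
For $p$ large compared with $n\geq2$, what is the least $k$ such that $h_k\SpT$ is not algebraic?
\end{question}

\appendix
\section{Lifting divisibility from $BP$}\label{app}

This appendix proves the lemma used in Proposition \ref{prop:growth}. All spectra are $p$-local. Let $I$ be the fiber of $\Sph\to BP$, and let $\Sph/I^s$ be the cofiber of $I^{\otimes s}\to\Sph$. We need the following form of the nilpotence theorem, which is due to Hopkins and Smith; see \cite{MatEx} and \cite[Appendix B]{BHS}.

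\begin{theorem}\label{thm:curve}
There is a function $f(N)=o(N)$ such that, for every connective spectrum $Z$, the map $\pi_iZ\to\pi_i(Z\otimes\Sph/I^s)$ is injective whenever $i\leq N$ and $s\geq f(N)$.
\end{theorem}

\begin{lemma}\label{lm:lift}
Let $W$ be a finite spectrum, $P$ an invertible object of $\Sp^{B\TT}$, and $z\colon P\otimes W\to W$ a map in $\Sp^{B\TT}$. Suppose that $z$ becomes null in
\[ W\otimes BP\otimes\Sph/a^d\otimes\Sph/b^c \]
for some $c,d\geq1$. Let $\epsilon>0$. For all sufficiently large $r$, and all $r_1,r_2\geq1$ with $r_1+r_2\leq(1-\epsilon)r$, the iterate $z^r$ becomes null in
\[ W\otimes\Sph/a^{dr_1}\otimes\Sph/b^{cr_2}. \]
The same holds if $r_2$ and the factors involving $b$ are omitted throughout.
\end{lemma}
\begin{proof}
Put $Q=BP\otimes\Sph/a^d\otimes\Sph/b^c$. Since $Q$ is a ring, the hypothesis implies that $z\otimes Q$ is null. Let $s=\lfloor\epsilon r\rfloor$ and
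\[ M=\Sph/I^s\otimes\Sph/a^{dr_1}\otimes\Sph/b^{cr_2}. \]
The three factors have filtrations of lengths $s$, $r_1$ and $r_2$, by powers of $I$, $a^d$ and $b^c$. The product filtration on $M$ has at most $s+r_1+r_2\leq r$ layers, each of the form $Q\otimes Y$. Hence $z^r\otimes M$ is null, and so $z^r$ becomes null in $W\otimes M$.

The map we want to be null is a class in $\pi_0Z$, where
\[ Z=\big(P^{\otimes-r}\otimes\End(W)\otimes\Sph/b^{cr_2}\otimes\Sph/a^{dr_1}\big)^{h\TT}. \]
This is the spectrum of sections of the local system $P^{\otimes-r}\otimes\End(W)\otimes\Sph/b^{cr_2}$ over the finite complex $\mathbb{CP}^{dr_1-1}$. Taking such sections commutes with tensoring with $\Sph/I^s$, so our class vanishes in $\pi_0(Z\otimes\Sph/I^s)$. The same description shows that $Z$ is $(-Cr)$-connective, for an integer $C$ depending only on $P$, $W$, $c$ and $d$. For large $r$ we have $s\geq f(Cr)$. Theorem \ref{thm:curve}, applied to $\Sigma^{Cr}Z$, then shows that the class is zero. The proof without $b$ is the same.
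\end{proof}

\end{document}
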